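\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Branched double covers and rational homology cobordism]{Branched double covers do not generate the rational homology cobordism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational homology cobordism group $\Theta^3_\Q$ is not generated by branched double covers of links, even together with all manifolds whose first homology has a bounded number of generators. The quotient has a $\Z^\infty$ summand, and so does the cokernel of the map from the knot concordance group to $\Theta^3_{\Z/2\Z}$.
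The proof attaches to each cobordism class a canonical collection of linking forms. This also shows that $\Theta^3_\Q$ is isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty$ modulo the classes that admit a homologically split cobordism.
All the results hold in the topological category as well.
\end{abstract}
\maketitle

\section{Introduction}

Oriented rational homology $3$--spheres, taken up to smooth rational homology cobordism, form a group $\Theta^3_\Q$ under connected sum. We write $\Theta^{\rm top}_\Q$ for its quotient defined by topological cobordisms.
Golla and Larson~\cite{GL}, building on work of Livingston and Naik~\cite{LN}, found conditions on first homology that force linear independence in $\Theta^3_\Q/\Theta^3_\Z$. They also recalled two open problems: whether $\Theta^3_\Q$ has torsion of order other than $2$, and whether it has a $\Q$ summand.

Most of what is known about $\Theta^3_\Q$ comes from a few families of manifolds, namely lens spaces and other graph manifolds, surgeries on knots, and branched double covers (see for instance~\cite{Lisca,KL,AL,ACP}). Our first goal is to show that all of these together are far from generating the group.
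For $N\ge1$, let $\cals_N\subset\Theta^3_\Q$ be the subgroup generated by the rational homology spheres $Y$ that satisfy at least one of the following conditions:
\begin{itemize}
\item[(a)] some orientation-preserving diffeomorphism of $Y$ acts as $-1$ on $H_1(Y)$;
\item[(b)] $H_1(Y)$ can be generated by $N$ elements.
\end{itemize}
By a transfer argument, (a) holds for double covers of integral homology spheres branched over links. These include the graph manifolds, which are branched over arborescent links. Condition (b) holds for all surgeries on $N$--component links in integral homology spheres, and for all manifolds of Heegaard genus at most $N$.

\begin{theorem}\label{t:main}
For every $N$ there are $\Z/2\Z$--homology spheres $Y_1,Y_2,\dots$ and a homomorphism $\nu\colon\Theta^3_\Q\to\Z^\infty$ that vanishes on $\cals_N$ and sends $Y_j$ to the $j$--th basis vector. In particular, $\Theta^3_\Q/\cals_N$ has a $\Z^\infty$ summand. Moreover, $\nu$ factors through $\Theta^{\rm top}_\Q$.
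\end{theorem}

The closest earlier results concern $\Theta^3_\Z$, which is generated neither by Seifert spaces~\cite{HHSZ} nor by graph manifolds~\cite{MNT}. Those results use Floer theory and are necessarily smooth; ours says nothing about $\Theta^3_\Z$. To our knowledge, it was not known whether every class in $\Theta^3_\Q$ contains a branched double cover of a link.

The homomorphism $\nu$ comes from a general structure theorem. Call a rational homology cobordism $W$ from $Y$ to $Y'$ \emph{split} if the images of $H_1(Y)$ and $H_1(Y')$ in $H_1(W)$ intersect trivially.

\begin{theorem}\label{t:structure}
Let $\Theta$ be $\Theta^3_\Q$ or $\Theta^{\rm top}_\Q$, and let $\caln\subset\Theta$ be the set of classes having two representatives joined by a split cobordism in the corresponding category. Then $\caln$ is a subgroup, and
\[
\Theta/\caln\cong\Z^\infty\oplus(\Z/2\Z)^\infty .
\]
If $2x\notin\caln$, then the first homology of every representative of $nx$ needs at least $|n|$ generators.
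\end{theorem}

Thus $\caln$ contains every $\Q$ summand, every element of odd order, and twice every torsion element. It also contains the integral homology spheres. We do not know whether it contains anything else, so Theorem~\ref{t:structure} does not settle the two problems above.

Correction terms are invariant under conjugation of spin$^c$ structures. The proof of Theorem~\ref{t:main} shows that cobordism classes do not have this symmetry.

\begin{corollary}\label{c:spinc}
There is a spin$^c$ rational homology sphere $(Y,\ft)$ that is not spin$^c$ rational homology cobordant to $(Y,\bar\ft)$.
\end{corollary}

\subsection{Applications to knot concordance}

Write $Y_K$ for the branched double cover of a knot $K\subset S^3$. The assignment $K\mapsto Y_K$ is a homomorphism from the concordance group $\calc$ to $\Theta^3_{\Z/2\Z}$. Aceto and Larson~\cite{AL} found a $\Z^\infty$ summand in the kernel of the resulting map to $\Theta^3_\Q$. We obtain one in the cokernel.

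\begin{corollary}\label{c:coker}
The cokernel of $\calc\to\Theta^3_{\Z/2\Z}$ has a $\Z^\infty$ summand.
\end{corollary}

The same method restricts the generating sets of $\calc$ itself.

\begin{corollary}\label{c:knots}
For every $N$, the quotient of the smooth or topological concordance group by all knots with unknotting number, bridge number, or genus at most $N$ has a $\Z^\infty$ summand.
\end{corollary}

A diffeomorphism as in (a) forces triple cup products modulo an odd prime $p$ to vanish. Cup products have been used to obstruct integral homology cobordisms, for example in~\cite{CT}. However, classes modulo $p$ need not extend over a rational homology cobordism with $p$--torsion. The same torsion blocks the usual proof of the Casson--Gordon signature bound~\cite{CG}. We deal with both difficulties by choosing a suitable extension of a character, in Lemma~\ref{l:extension}. The idea of detecting a failure of reversibility in cyclic covers goes back to Livingston~\cite{Liv}.

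\subsection*{Notation}
Manifolds are compact and oriented, and $\Z^\infty$ is a countable direct sum. For a space $K$ we put $X(K)=H^1(K;\Q/\Z)$ and call its elements \emph{characters}. We write $H^i(K;\chi)$ for cohomology with coefficients in the rank-one complex local system with holonomy $e^{2\pi i\chi}$, and $h^i(K;\chi)$ for its dimension. If $\chi$ has finite order and $a$ is prime to that order, then $h^i(K;a\chi)=h^i(K;\chi)$ by Galois conjugation, and likewise for pairs.

\subsection*{Organization of the paper}
Section~\ref{s:characters} contains the background, the extension lemma with its consequences, and the decomposition of first homology into blocks. In Section~\ref{s:proofs} we deduce Theorem~\ref{t:structure}, construct the manifolds $Y_j$, and prove Theorem~\ref{t:main} and the corollaries.

\section{Characters and metabolizers}\label{s:characters}

Throughout this section we fix either the smooth or the topological category, and $\Theta$ is the corresponding group.

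\subsection{Relations, signatures, and cup products}\label{s:recap}

For a rational homology sphere $Y$, we regard the linking form as a non-degenerate form on $X(Y)\cong H^2(Y)$.

A \emph{relation} is a connected $4$--manifold $W$ with $b_1(W)=b_2(W)=0$, whose boundary is identified with a non-empty disjoint union $Y_1\sqcup\dots\sqcup Y_n$ of rational homology spheres. Its Euler characteristic is $2-n$. Let
\[
M_W\subset X(Y_1)\oplus\dots\oplus X(Y_n)
\]
be the image of $X(W)$. We call its elements \emph{words}. The \emph{weight} of a word is its number of non-zero coordinates.

Drilling out an arc between two boundary components replaces them by their connected sum, and changes neither $\pi_1$ nor $b_2$. Repeating this turns $W$ into a rational homology ball. Hence $M_W$ is a metabolizer, that is, $M_W=M_W^\perp$~\cite{CG}. In particular, the projection of $M_W$ to $X(Y_i)$ is the orthogonal complement of $M_W\cap X(Y_i)$.

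The interior connected sum of two relations $W$ and $W'$ is a relation, with metabolizer $M_W\oplus M_{W'}$. We can also \emph{glue} them. Suppose $\partial W=\mathbf{Y}\sqcup\mathbf{Z}$ and $\partial W'=-\mathbf{Z}\sqcup\mathbf{Y}'$, where the bold letters denote unions of components. Drill arcs on both sides to make $\mathbf Z$ connected, and then identify its two copies. By Mayer--Vietoris, the result is a relation with boundary $\mathbf Y\sqcup\mathbf Y'$ and metabolizer
\begin{equation}\label{e:glue}
\{(y,y') : (y,z)\in M_W \text{ and } (z,y')\in M_{W'} \text{ for some } z\}.
\end{equation}

For $\chi\in X(Y)$, let $\sigma(Y,\chi)\in\Q$ be the Casson--Gordon invariant~\cite{CG}, and let $\eta(Y,\chi)=h^1(Y;\chi)$. We use the following standard facts; see~\cite{CG,Lit}, and~\cite{Cha} for a treatment in the topological category.
\begin{itemize}
\item[(S1)] If $Y=\partial W$ and $\psi\in X(W)$ is an extension of $\chi$, then $\sigma(Y,\chi)=\sign_\psi W-\sign W$. Here $\sign_\psi$ is the signature of the twisted intersection form.
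\item[(S2)] The invariant $\sigma$ is additive under connected sums, changes sign with the orientation, and vanishes for $\chi=0$. If exactly $k\ge1$ of the characters $\chi_i$ are non-zero, then $\eta(\#Y_i,(\chi_i))=k-1+\sum\eta(Y_i,\chi_i)$.
\item[(S3)] Let $Y'$ be obtained by \emph{infecting} $Y$ along a knot $\gamma$ by a knot $J\subset S^3$. This means that a neighborhood of $\gamma$ is replaced by the exterior of $J$, with the longitude of $J$ glued to the meridian of $\gamma$. There is a degree-one map $Y'\to Y$ inducing an isomorphism on homology, and
\[
\sigma(Y',\chi)=\sigma(Y,\chi)+\sigma_J(e^{2\pi i\chi(\gamma)}),
\]
where $\sigma_J$ is the Tristram--Levine signature, with the matching sign convention. If $\chi$ has prime-power order, then this map is also an isomorphism on $H^*(\,\cdot\,;\chi)$, because the Alexander polynomial of $J$ has no roots of prime-power order.
\end{itemize}

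Finally, each $w\in H^1(Y;-2\chi)$ defines an alternating form
\[
(u,v)\mapsto\langle u\cup v\cup w,[Y]\rangle
\]
on $H^1(Y;\chi)$. Let $P(Y,\chi)$ be the vector space of all these forms. Complex conjugation carries $P(Y,\chi)$ to $P(Y,-\chi)$. By (S3), infection does not change $P(Y,\chi)$ when $\chi$ has prime-power order. Neither does connected sum with a rational homology sphere carrying the zero character.

\subsection{Extending characters}\label{s:extension}

The next lemma is the algebraic basis of the paper. When $H_1(K,B;\Z/p\Z)=0$ it is the familiar argument of Casson and Gordon~\cite{CG}. The determinant in the general case is modeled on the one in Witt's proof of the principal ideal theorem~\cite[Chapter~VI, \S7]{Neu}. The lemma applies to compact topological manifolds, since they have the homotopy type of finite complexes~\cite{West}.

\begin{lemma}\label{l:extension}
Let $(K,B)$ be a pair of non-empty connected finite complexes with $H_1(K)$ finite, and let $p$ be a prime. If $\chi\in X(B)$ has $p$--power order and extends over $K$, then it has an extension $\psi$ of $p$--power order such that $H^1(K,B;\psi)=0$.
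\end{lemma}

\begin{proof}
Let $G$ be the largest quotient of $H_1(K)$ of $p$--power order, and let $H\subset G$ be the image of $H_1(B)$. The $p$--primary component of an extension of $\chi$ is again an extension, so $\chi$ is a character of $H$. In this proof we also view characters as ring homomorphisms from group rings to $\C$. The one given by the zero character is the augmentation $\varepsilon$.

After enlarging $B$ by trees, we may assume that it contains all the vertices of $K$. Let $n$ be the number of relative $1$--cells, and let $\partial$ be the matrix of the boundary map
\[
C_2(K,B;\Z[G])\to C_1(K,B;\Z[G])=\Z[G]^n .
\]
Then $\varepsilon(\partial)$ presents the finite group $H_1(K,B)$, whose $p$--primary part is $G/H$. Therefore some $n\times n$ minor $\delta\in\Z[G]$ of $\partial$ satisfies $\varepsilon(\delta)=m\,|G/H|$ with $p\nmid m$.

For each character $\psi$ of $G$, the matrix $\psi(\partial)$ presents $H_1(K,B;\psi)$. Suppose that $\psi$ is non-zero but vanishes on $H$. Then $H_0(B;\psi)=\C$ and $H_0(K;\psi)=0$, so $H_1(K,B;\psi)\ne0$. Hence $\psi(\delta)=0$.

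Let $\delta_H\in\Z[H]$ be the sum of the terms of $\delta$ that lie in $H$. For every character $\alpha$ of $H$, the orthogonality relations give
\begin{equation}\label{e:average}
\sum_{\psi|_H=\alpha}\psi(\delta)=|G/H|\,\alpha(\delta_H).
\end{equation}
When $\alpha$ is the zero character, only the term $\varepsilon(\delta)$ survives on the left. Thus $\varepsilon(\delta_H)=m$.

Now $\chi(\delta_H)$ lies in $\Z[\zeta]$ for a root of unity $\zeta\neq 1$ of $p$--power order. It is congruent to $m$ modulo $1-\zeta$, so it is non-zero. By~\eqref{e:average}, some extension $\psi$ of $\chi$ has $\psi(\delta)\neq0$. For this extension $H_1(K,B;\psi)$ vanishes, and so does $H^1(K,B;\psi)$.
\end{proof}

We draw three consequences. The first restricts the metabolizers that can occur.

\begin{proposition}\label{p:two}
For every relation $W$, the group $M_W$ is generated by words of weight at most two.
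\end{proposition}

\begin{proof}
Let $g\in H_1(W)$ have prime order $p$, and let $B$ be a circle representing $g$. The character of $B$ with value $1/p$ extends over $W$, and $B$ has no cohomology with these coefficients. Lemma~\ref{l:extension} therefore gives $\psi\in X(W)$ with $\psi(g)\ne0$ and $H^1(W;\psi)=0$. It follows that the non-zero characters with $H^1(W;\psi)=0$ have trivial common kernel, so they generate $X(W)$.

Let $\psi$ be one of these characters, and suppose that it is non-zero on exactly $k$ of the $n$ boundary components. By duality and the exact sequence of the pair,
\[
h^3(W;\psi)=h^1(W,\partial W;\psi)=h^0(\partial W;\psi)=n-k .
\]
The Euler characteristic is $2-n$, so $h^2(W;\psi)=2-k$. Hence $k\le2$.
\end{proof}

\begin{proposition}\label{p:signature}
If $(\chi_i)\in M_W$ is a word of prime-power order and of weight $k\ge1$, then
\[
\Big|\sum_i\sigma(Y_i,\chi_i)\Big|\le k+\sum_i\eta(Y_i,\chi_i).
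\]
\end{proposition}

\begin{proof}
Drill arcs so that $W$ becomes a rational homology ball with boundary $Y=\#Y_i$. Extend $\chi=(\chi_i)$ to a character $\psi$ with $H^1(W,Y;\psi)=0$. Then $h^3(W;\psi)=0$ and $h^1(W;\psi)\le\eta(Y,\chi)$. Since the Euler characteristic is $1$, we get $h^2(W;\psi)\le1+\eta(Y,\chi)$. Now apply (S1) and (S2).
\end{proof}

\begin{proposition}\label{p:cup}
Let $W$ be a rational homology cobordism from $Y$ to $Y'$, and let $\psi\in X(W)$ have odd order and non-zero restrictions $\chi$ and $\chi'$. Suppose that $H^1(W,Y;\psi)=0$ and $\eta(Y,\chi)=\eta(Y',\chi')$. Then there is a linear map $\phi\colon H^1(Y;\chi)\to H^1(Y';\chi')$ with $P(Y,\chi)\subset\phi^*P(Y',\chi')$.
\end{proposition}

\begin{proof}
The restriction $H^1(W;\psi)\to H^1(Y;\chi)$ is injective and $H^0(\partial W;\psi)=0$, so $H^1(W,\partial W;\psi)=0$. Thus $h^3(W;\psi)=0$. The Euler characteristic is $0$, so $h^2(W;\psi)=h^1(W;\psi)$. Duality and the exact sequence
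\[
H^1(W;\psi)\to H^1(\partial W;\psi)\to H^2(W,\partial W;\psi)
\]
now give $2\eta(Y,\chi)\le2h^1(W;\psi)$. Hence the restriction to $Y$ is an isomorphism on $H^1$. The same is true for $-2\psi$, which is a Galois conjugate of $\psi$.

Define $\phi$ by extending over $W$ and restricting to $Y'$. If $u,v\in H^1(W;\psi)$ and $w\in H^1(W;-2\psi)$, then $u\cup v\cup w\in H^3(W;\C)$ takes the same value on $[Y]$ and on $[Y']$. This gives the inclusion.
\end{proof}

\subsection{Blocks}\label{s:blocks}

For a rational homology sphere $Y$, consider the subgroups $M_W\cap X(Y)$, where $W$ runs over the relations having $Y$ as a boundary component. They are isotropic. Fix one of maximal order and call it $A_Y$, making the same choice for $Y$ and $-Y$. The \emph{core} of $Y$ is the non-degenerate linking form
\[
C(Y)=A_Y^\perp/A_Y .
\]
It plays the role that the minimal first homology of Aceto, Celoria, and Park~\cite{ACP} plays for sums of lens spaces.

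Take a relation realizing $A_Y$, remove a ball, and glue the result to its mirror image along all the boundary components other than $Y$. By~\eqref{e:glue}, we obtain a cobordism $E_Y$ from $Y$ to itself with metabolizer
\begin{equation}\label{e:E}
\{(a,b)\in A_Y^\perp\oplus A_Y^\perp : a-b\in A_Y\}.
\end{equation}

Call a relation $W$ \emph{reduced} if $M_W$ contains $A=\bigoplus A_{Y_i}$. In that case $\overline M_W=M_W/A$ is a metabolizer in $\bigoplus C(Y_i)$. Any relation becomes reduced when the cobordisms $E_{Y_i}$ are attached to its boundary. Sums and gluings of reduced relations are reduced, and~\eqref{e:glue} holds for the groups $\overline M_W$. The maximality of $A_{Y_i}$ gives
\begin{equation}\label{e:one}
\overline M_W \text{ has no word of weight one.}
\end{equation}

For a reduced relation and $i\ne j$, consider the words of $\overline M_W$ supported on $Y_i\sqcup Y_j$. By~\eqref{e:one}, they form the graph of an isomorphism
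\[
f_{ij}\colon C_{ij}\to C_{ji}
\]
from a subgroup of $C(Y_i)$ to a subgroup of $C(Y_j)$. Since $\overline M_W$ is isotropic, $f_{ij}$ reverses the sign of the linking form.

\begin{lemma}\label{l:orthogonal}
For each $i$, the core $C(Y_i)$ is the orthogonal direct sum of the groups $C_{ij}$, $j\neq i$.
\end{lemma}

\begin{proof}
By~\eqref{e:one}, the metabolizer $\overline M_W$ projects onto $C(Y_i)$. Proposition~\ref{p:two} then shows that the $C_{ij}$ generate $C(Y_i)$. For $j\ne k$, pairing a word supported on $Y_i\sqcup Y_j$ with one supported on $Y_i\sqcup Y_k$ shows that $C_{ij}\perp C_{ik}$. The sum is direct because the form is non-degenerate.
\end{proof}

\begin{definition}
A \emph{factor} of $Y$ is a subgroup of $C(Y)$ that occurs as $C_{ij}$ in some reduced relation with $Y_i=Y$. A \emph{block} is a minimal non-zero factor.
\end{definition}

The manifolds $Y$ and $-Y$ have the same factors, and $E_Y$ shows that $C(Y)$ is a factor. To compare the factors coming from different relations, we exchange a factor between two copies of $Y$.

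\begin{lemma}\label{l:switch}
Let $D$ be a factor of $Y$, and let $e$ be the orthogonal projection of $C(Y)$ onto $D$. There is a reduced relation $S_D$ with boundary $-Y\sqcup-Y\sqcup Y\sqcup Y$ such that $\overline M_{S_D}$ consists of the words $(a,b,a',b')$ with
\begin{equation}\label{e:switch}
a'=(1-e)a+eb,\qquad b'=ea+(1-e)b .
\end{equation}
\end{lemma}

\begin{proof}
Choose a reduced relation $W$ with $Y_1=Y$ and $C_{12}=D$. Glue $-(W\#W)$ to $W\#W$ along all the boundary components except the copies of $Y_1$, interchanging the two copies of $Y_2$ and no others. Call the result $S_D$.

Write $a\in C(Y)$ as $\sum a_j$ with $a_j\in C_{1j}$. Then $\hat a=(a,f_{12}a_2,\dots,f_{1n}a_n)$ lies in $\overline M_W$. If we interchange the second coordinates of $\hat a$ and $\hat b$, the results agree with $\widehat{a'}$ and $\widehat{b'}$ away from the first coordinate. So $\overline M_{S_D}$ contains all the words~\eqref{e:switch}. There are $|C(Y)|^2$ of these, which is the order of a metabolizer.
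\end{proof}

\begin{lemma}\label{l:refine}
Each core is the orthogonal direct sum of its blocks. In a reduced relation, each $C_{ij}$ is a sum of blocks, and $f_{ij}$ carries blocks to blocks.
\end{lemma}

\begin{proof}
Let $D$ be a factor of $Y$, and let $W$ be a reduced relation with $Y_1=Y$. Glue $Y_1$ to the second boundary component of $S_D$. The words of the new relation are the tuples $(a,a',b',y_2,\dots,y_n)$ such that $a=(1-e)a'+eb'$ and $(b,y_2,\dots,y_n)\in\overline M_W$, where $b=ea'+(1-e)b'$.

We list the words supported on the coordinate $a'$ and one other coordinate. By~\eqref{e:one}, we have $b=0$ whenever all the $y_j$ vanish.
\begin{itemize}
\item If the other coordinate is $b'$, then $a=b=0$, and the word is zero.
\item If it is $a$, the words are those with $a=a'\in D^\perp$.
\item If it is $y_j$, the words are those with $a'\in D\cap C_{1j}$ and $y_j=f_{1j}a'$.
\end{itemize}
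Hence $D\cap C_{1j}$ and $f_{1j}(D\cap C_{1j})$ are factors, and Lemma~\ref{l:orthogonal} gives
\[
D=\bigoplus_j\,(D\cap C_{1j}).
\]

In particular, a block lies in a single $C_{1j}$. So a block is either contained in or orthogonal to any given factor, and distinct blocks are orthogonal. If a non-zero factor $D$ is not a block, choose $W$ so that $C_{12}$ is a smaller non-zero factor inside $D$. The formula then splits $D$ into smaller factors. By induction, every factor is a sum of blocks. Finally, $f_{ij}$ and its inverse $f_{ji}$ both carry factors to factors, so they preserve minimality.
\end{proof}

Let $D$ and $D'$ be blocks of $Y$ and $Y'$. Write $(Y,D)\approx(Y',D')$ if some reduced relation has $Y_1=-Y$, $Y_2=Y'$, and $f_{12}(D)=D'$. This is an equivalence relation: it is reflexive by~\eqref{e:E}, symmetric by reversal of orientation, and transitive by gluing. Equivalent blocks are isometric.

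Let $\calb$ be the abelian group generated by the equivalence classes $[Y,D]$, subject to $[Y,D]+[-Y,D]=0$. It is a direct sum of cyclic groups. The generator $[Y,D]$ has order $2$ if $(Y,D)\approx(-Y,D)$, and infinite order otherwise. Put
\[
\Phi(Y)=\sum_{D\text{ a block of }Y}[Y,D]\in\calb .
\]

\begin{proposition}\label{p:Phi}
The map $\Phi$ induces a homomorphism $\Theta\to\calb$ with kernel $\caln$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:orthogonal} and~\ref{l:refine}, the maps $f_{ij}$ match the blocks of the boundary of a reduced relation in cancelling pairs. Hence $\sum\Phi(Y_i)=0$ for every relation. Applying this to cobordisms, and to the standard relation with boundary $-Y\sqcup-Y'\sqcup(Y\#Y')$, shows that $\Phi$ is a well-defined homomorphism.

Next we show that two distinct blocks $D_1,D_2$ of $Y$ cannot cancel. If $(-Y,D_1)\approx(Y,D_2)$, there is a reduced relation with $Y_1=Y_2=Y$ and $f_{12}(D_1)=D_2$. Glue $Y_1$ and $Y_2$ to the first two boundary components of $S_{D_2}$. Take $0\ne a\in D_1$ and $b=f_{12}a$. Then~\eqref{e:switch} gives $a'=a+b\ne0$ and $b'=0$. This is a word of weight one, contradicting~\eqref{e:one}.

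Therefore $\Phi(Y)=0$ if and only if $C(Y)=0$. After removing a ball and drilling arcs, this says that $M_W\cap X(Y)$ is a metabolizer of $X(Y)$ for some cobordism $W$ from $Y$ to a manifold $Y'$. Equivalently, $M_W\cap X(Y)$ equals the projection of $M_W$ to $X(Y)$, so that $M_W$ is the direct sum of its intersections with $X(Y)$ and $X(Y')$. The annihilator of $M_W$ is the kernel of $H_1(Y)\oplus H_1(Y')\to H_1(W)$, so this happens exactly when $W$ is split.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:structure} and of the corollaries}\label{s:proofs}

The structure theorem needs little more, so we treat it first.

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Proposition~\ref{p:Phi}, the set $\caln$ is a subgroup and the countable group $\Theta/\caln$ embeds in $\calb$. Its torsion subgroup is therefore killed by $2$, and its quotient by the torsion is free. It remains to see that both have infinite rank.

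A lens space of prime order $p$ has a single block, isomorphic to $\Z/p\Z$. Different primes give generators of different summands of $\calb$. If $p\equiv3\pmod4$, the block is not isometric to its negative, so the generator has infinite order. If $p\equiv1\pmod4$, take $L(p,q)$ with $q^2\equiv-1\pmod p$. This has an orientation-reversing diffeomorphism, so the generator has order $2$.

Suppose finally that $2x\notin\caln$. Then some generator of infinite order has non-zero coefficient in $\Phi(x)$. Hence any representative $Y$ of $nx$ has at least $|n|$ isomorphic blocks, and their direct sum is a subquotient of $X(Y)\cong H_1(Y)$.
\end{proof}

\begin{remark}
Suppose that the $p$--primary part of $H_1(Y)$ is $\Z/p^n\Z$, with $n$ odd and $p\equiv3\pmod4$. Then exactly one block of $Y$ has $p$--torsion, and it has infinite order in $\calb$ for the reason just given. This recovers the independence theorem of~\cite{GL}, and shows that the families considered there span direct summands.

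At the other extreme, if $Y$ lies in $\caln$, then $A_Y$ is a metabolizer. By~\eqref{e:E}, every invariant of spin$^c$ rational homology cobordism is then constant on a coset of $A_Y$.
\end{remark}

From now on we take $\Theta=\Theta^{\rm top}_\Q$. The following technical statement produces manifolds that consist of one large block.

\begin{theorem}\label{t:blocks}
Let $H_1(Y_0)\cong(\Z/5\Z)^r$ with $r\ge1$, and let $\Gamma\subset Y_0$ be an oriented link with exactly $d\ge1$ components in each homology class. Let $Y_j$ be obtained by infecting $Y_0$ along every component of $\Gamma$ by the sum of $jm$ right-handed trefoils. If $m$ is large enough, then for all $j\ge1$:
\begin{enumerate}
\item $A_{Y_j}=0$;
\item $X(Y_j)$ is a block;
\item the pairs $(\pm Y_j,X(Y_j))$, for all signs and all $j\geq 1$, are pairwise inequivalent.
\end{enumerate}
Consequently, the coefficients of the classes $[Y_j,X(Y_j)]$ in $\Phi$ define a homomorphism $\nu\colon\Theta^{\rm top}_\Q\to\Z^\infty$ sending $Y_j$ to the $j$--th basis vector. It vanishes on every manifold whose first homology can be generated by fewer than $r$ elements.
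\end{theorem}

\begin{proof}
A non-zero character $\chi$ takes each of its five values on $5^{r-1}$ homology classes. So (S3) gives
\[
\sigma(Y_j,\chi)=\sigma(Y_0,\chi)+jms,\qquad \eta(Y_j,\chi)=\eta(Y_0,\chi),
\]
where $s=5^{r-1}d\sum_{\omega^5=1}\sigma_{T_{2,3}}(\omega)\ne0$. Let $c$ be the maximum of $|\sigma(Y_0,\chi)|+\eta(Y_0,\chi)+1$ over all $\chi$, and choose $m$ with $m|s|>3c$.

Suppose that a relation has a word of weight $k\in\{1,2,3\}$ supported on boundary components $\epsilon_1Y_{j_1},\dots,\epsilon_kY_{j_k}$, where $\epsilon_i=\pm1$. The other boundary components are arbitrary. Proposition~\ref{p:signature} gives $|\sum\epsilon_ij_i|\cdot m|s|\le3c$, and therefore
\begin{equation}\label{e:balance}
\epsilon_1j_1+\dots+\epsilon_kj_k=0 .
\end{equation}

The case $k=1$ is impossible, which proves (1). If $D$ were a proper non-zero factor of $Y_j$, then non-zero elements $x\in D$ and $y\in D^\perp$ would give the word $(x+y,0,y,x)$ of $S_D$. Then~\eqref{e:balance} would read $-j+j+j=0$. This proves (2). The case $k=2$ proves (3).

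By (3), the classes $[Y_j,X(Y_j)]$ generate distinct infinite cyclic summands of $\calb$, so $\nu$ is defined. If $\nu(Y)\ne0$, then $Y$ has a block isomorphic to $(\Z/5\Z)^r$, and $H_1(Y)$ needs at least $r$ generators.
\end{proof}

To deal with branched double covers, we need a manifold $Y_0$ on which $\chi$ and $-\chi$ can be told apart. This is the key computation. We prescribe cup products by Borromean surgeries, following Sullivan~\cite{Sul} and Matveev~\cite{Mat}.

\begin{proposition}\label{p:chiral}
For every $r\ge9$ there are a manifold $Y_0$ with $H_1(Y_0)\cong(\Z/5\Z)^r$ and a non-zero character $\chi_0\in X(Y_0)$ such that no linear map $\phi\colon H^1(Y_0;\chi_0)\to H^1(Y_0;-\chi_0)$ satisfies $P(Y_0,\chi_0)\subset\phi^*P(Y_0,-\chi_0)$.
\end{proposition}

\begin{proof}
Let $L=\#^rL(5,1)$, and let $g_0,\dots,g_{r-1}$ generate the free factors of $\pi=\pi_1(L)$. Define $\chi_0(g_i)=1/5$ for $i\le8$ and $\chi_0(g_i)=0$ otherwise. Put $\zeta=e^{2\pi i/5}$ and $c_i=g_ig_0^{-1}$ for $1\le i\le 8$.

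For $t$ prime to $5$, we represent a class $u\in H^1(L;t\chi_0)$ by a crossed homomorphism on $\pi$. Its restriction to $\ker\chi_0$ is a homomorphism that depends only on the class, and it satisfies $u(g_0\gamma g_0^{-1})=\zeta^tu(\gamma)$. The values $u(g_0),\dots,u(g_8)$ are arbitrary, the remaining $u(g_i)$ vanish, and the coboundaries are the cocycles with $u(g_0)=\dots=u(g_8)$. Thus the numbers
\[
u_i=u(c_i)=u(g_i)-u(g_0),\qquad 1\le i\le8,
\]
are coordinates on $H^1(L;t\chi_0)\cong\C^8$. All these classes come from $\pi$, and $H^3(\pi;\C)=0$. Hence $P(L,\chi_0)=0$.

We now describe the surgery. Let $T^3=U\cup U'$ be the standard genus three Heegaard splitting. Both inclusions induce isomorphisms on $H_1$. Given $\gamma_1,\gamma_2,\gamma_3\in\ker\chi_0$, embed $U$ in $L$, with a path to the base point, so that its three core loops represent these elements. Let $L'$ be obtained by replacing $U$ with $U'$. The space $Z=L\cup_{\partial U}U'$ contains $L$, $L'$, and $T^3$.

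Take any local system on $Z$ that is trivial on $T^3$. Then $H^1(Z,L)=H^1(U',\partial U')=0$. The connecting map $H^1(L)\to H^2(Z,L)=H^2(T^3,U)$ factors through the connecting map of the pair $(T^3,U)$, which is zero. So $H^1(Z)\cong H^1(L)$, and by symmetry $H^1(Z)\cong H^1(L')$.

With $\Q/\Z$ coefficients, this shows that $H_1(L')\cong H_1(L)$ and that $\chi_0$ extends to $Z$, vanishing on $T^3$. We may then apply it with coefficients $t\chi_0$ to identify the twisted groups. In $H_3(Z)$ we have $[L']-[L]=\pm[T^3]$. So, for $u,v\in H^1(L;\chi_0)$ and $w\in H^1(L;-2\chi_0)$, the surgery changes the triple product by
\begin{equation}\label{e:det}
\pm\det\begin{pmatrix}
u(\gamma_1)&u(\gamma_2)&u(\gamma_3)\\
v(\gamma_1)&v(\gamma_2)&v(\gamma_3)\\
w(\gamma_1)&w(\gamma_2)&w(\gamma_3)
\end{pmatrix}.
\end{equation}
We can make the sign positive by choosing the orientation behavior of the embedding of $U$. The same argument applies to several disjoint handlebodies, and their contributions add.

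Given $\alpha,\beta,\gamma\in\ker\chi_0$, perform the five surgeries associated with the triples
\[
(g_0^k\alpha g_0^{-k},\ g_0^{-k}\beta g_0^{k},\ \gamma),\qquad 0\le k\le4 .
\]
Expand~\eqref{e:det} along its last row. The terms containing $w(\alpha)$, $w(\beta)$, and $w(\gamma)$ acquire the factors $\zeta^{-3k}$, $\zeta^{3k}$, and $1$, respectively. The total change is therefore
\[
5\,\big(u(\alpha)v(\beta)-u(\beta)v(\alpha)\big)\,w(\gamma).
\]
Let $Y_0$ be the result of doing this for each of the four triples
\[
(c_1,c_2,c_1),\quad(c_3,c_4,c_2),\quad(c_5,c_6,c_1c_2),\quad(c_7,c_8,c_1g_0c_2^3g_0^{-1}).
\]
Put $\omega_i(u,v)=u_{2i-1}v_{2i}-u_{2i}v_{2i-1}$ and $\xi=3\zeta^{-2}$. Then
\[
P(Y_0,\chi_0)=\{\,w_1\omega_1+w_2\omega_2+(w_1+w_2)\omega_3+(w_1+\xi w_2)\omega_4 : w_1,w_2\in\C\,\}.
\]
The projectivization of this space is a line. In the coordinate $-w_1/w_2$, its degenerate forms are the four points $0,\infty,1,\xi$. By conjugation, those of $P(Y_0,-\chi_0)$ are $0,\infty,1,\bar\xi$.

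Suppose that $\phi$ exists. It is invertible, because $P(Y_0,\chi_0)$ contains a non-degenerate form. It then induces a projective equivalence of the two lines that preserves the degenerate forms. Comparing cross-ratios gives
\[
\bar\xi\in\Big\{\xi,\ 1-\xi,\ \frac1\xi,\ \frac1{1-\xi},\ \frac{\xi-1}{\xi},\ \frac{\xi}{\xi-1}\Big\}.
\]
The last four numbers have modulus at most $3/2$, whereas $|\bar\xi|=3$. The first two are excluded because $\xi$ is not real and has negative real part. This is a contradiction.
\end{proof}

Fix $r\ge9$, and let $Y_1,Y_2,\dots$ be given by Theorem~\ref{t:blocks} for this $Y_0$. By (S3), each pair $(Y_j,\chi_0)$ also satisfies the conclusion of Proposition~\ref{p:chiral}.

\begin{lemma}\label{l:reverse}
No relation whose first two boundary components are $-Y_j$ and $Y_j$, with $j\geq 1$, has the word $(\chi_0,-\chi_0,0,\dots,0)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Drilling arcs gives a cobordism $W$ from some $Y_j\#Z$ to $Y_j$, and a character of $W$ that restricts to $(\chi_0,0)$ on the first end and to $-\chi_0$ on the second. By Lemma~\ref{l:extension}, the character $(\chi_0,0)$ has an extension $\psi$ of $5$--power order with $H^1(W,Y_j\#Z;\psi)=0$.

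The difference of these two extensions gives a word supported on the second end. It is zero, because $A_{Y_j}=0$. Thus $\psi$ also restricts to $-\chi_0$ there. Both ends have $\eta=8$, so Proposition~\ref{p:cup} gives a linear map $\phi$ with $P(Y_j,\chi_0)\subset\phi^*P(Y_j,-\chi_0)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $r=\max(9,N+1)$, and let $Y_j$ and $\nu$ be as above. The $Y_j$ are $\Z/2\Z$--homology spheres. By Theorem~\ref{t:blocks}, we only need to show that $\nu(Y)=0$ when $Y$ has an orientation-preserving diffeomorphism $\iota$ acting as $-1$ on $H_1(Y)$.

Suppose that $\nu(Y)\ne0$. After possibly reversing the orientation of $Y$, it has a block $D$ with $(Y,D)\approx(Y_j,X(Y_j))$ for some $j$. So there is a reduced relation $W$ with boundary $-Y\sqcup Y_j\sqcup\cdots$ such that $M_W$ contains a word $(b,\chi_0,0,\dots,0)$. It also contains the negative of this word.

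Glue $-W$ to $W$ along $Y$, using $\iota$. Since $\iota^*b=-b$, the first word on $-W$ and its negative on $W$ combine to give a word $(\chi_0,-\chi_0,0,\dots,0)$ on $-Y_j\sqcup Y_j\sqcup\cdots$. This contradicts Lemma~\ref{l:reverse}. Composing $\nu$ with $\Theta^3_\Q\to\Theta^{\rm top}_\Q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spinc}]
Since $H^2(Y_1)\cong X(Y_1)$ has odd order, some spin$^c$ structure $\ft$ has $c_1(\ft)=\chi_0$. Suppose that $W$ is a spin$^c$ rational homology cobordism from $(Y_1,\ft)$ to $(Y_1,\bar\ft)$. Its first Chern class, in $H^2(W)\cong X(W)$, gives the word $(\chi_0,-\chi_0)$. This contradicts Lemma~\ref{l:reverse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:coker}]
The composition of $\Theta^3_{\Z/2\Z}\to\Theta^3_\Q$ with $\nu$ vanishes on every $Y_K$ and maps onto the free abelian group $\Z^\infty$.
\end{proof}

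\begin{proof}[Proof of Corollary~\ref{c:knots}]
Let $r=2N+1$, and let $K_0$ be the sum of $r$ copies of $T_{2,5}$. Then $H_1(Y_{K_0})\cong(\Z/5\Z)^r$. Represent each homology class $h$ by a loop disjoint from the branch set, and project these loops to $S^3\setminus K_0$. After a homotopy in $S^3\setminus K_0$, the projections form a link that is trivial in $S^3$. Infecting along each of its components by the sum of $jm$ right-handed trefoils gives back $S^3$, and turns $K_0$ into a knot $K_j$.

The component associated with $h$ has two lifts, in the classes $h$ and $-h$. So $Y_{K_j}$ is obtained from $Y_{K_0}$ as in Theorem~\ref{t:blocks}, with $d=2$. For large $m$, that theorem gives a surjection $K\mapsto\nu(Y_K)$ from either concordance group onto $\Z^\infty$.

It is classical that the number of generators of $H_1(Y_K)$ is bounded by the unknotting number~\cite{Wendt}, by the bridge number, and by twice the genus. Hence the surjection vanishes on all the knots in the statement.
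\end{proof}

\end{document}
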